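\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\clamp}{\operatorname{clamp}}

\title{Fixed-Parameter Multi-Robot Motion Planning amid Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ robots of bounded size move amid $n$ obstacles in a space of fixed
dimension. The robots may differ in shape, rotate, and have joints. Given a
source and a target placement for each robot, we want a collision-free motion
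of the whole team. Known algorithms for this problem have $k$ in the exponent
of $n$.

We prove that if a motion exists, then there is one with the following property
at every moment: apart from a single group of robots in contact, every robot is
linked by a chain of contacts to a robot that stands at its source or target.
Aronov, de Berg, van der Stappen, \v{S}vestka, and Vleugels (1999) obtained such
a reduction for two robots and, assuming positive clearance, for three. Ours
holds for every $k$ and needs no clearance.

It follows that motion planning with clearance $\eps$ is fixed-parameter
tractable in $k$ and $1/\eps$. It takes $f(k,\eps)\,n^{O(1)}$ time amid arbitrary
obstacles and $f(k,\eps)\,n\log n$ time in a polygon with holes, where
$f(k,\eps)=(2/\eps)^{k^{O(1)}}$. In low-density environments the exact problem
takes $O(n\log n)$ time for every fixed $k$, a bound previously known only for
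$k\le3$. Amid arbitrary obstacles, $k$ free-flying robots with $d$ degrees of
freedom in total can be coordinated exactly in $O(n^{d-k+2})$ time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Teams of robots share warehouses, factory floors, and airspace, and the first
question about such a team is whether its members can reach their destinations
at all. The classical method regards the $k$ robots as one composite robot and
explores its configuration space. Amid $n$ obstacles this takes $n^{\Theta(k)}$
time. A steep dependence on $k$ is to be expected, because the problem is
\textsf{PSPACE}-hard when $k$ is part of the input. That hardness does not explain,
however, why $k$ should appear in the exponent of $n$.

In this paper we ask when $k$ can be removed from the exponent. Even in very
simple environments the free space has complexity $\Omega(n^k)$, since each
robot can independently stand next to any obstacle. A faster algorithm must
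therefore ignore almost all of the free space, and it needs a theorem that tells
it which part to keep.

\paragraph{Problem statement.}
The workspace is $\R^w$ for a constant $w\ge2$. A semi-algebraic set or map has
\emph{constant complexity} if it is defined by $O(1)$ polynomials of degree
$O(1)$ in $O(1)$ variables. The \emph{obstacles} are $n\ge 2$ closed sets of
constant complexity, possibly overlapping, and $\Ob$ denotes their union.

The robots are indexed by $[k]=\{1,\dots,k\}$, where $k\ge2$. Robot $i$ consists
of $O(1)$ rigid links, each the closure of a nonempty bounded open set, and it
has a closed set $C_i$ of \emph{placements}. A placement $q\in C_i$ determines,
continuously, a rigid motion of each link and a \emph{reference point}
$z_i(q)\in\R^w$. All these sets and maps have constant complexity. We write
$R_i(q)$ for the union of the links at placement $q$, and $R_i^\circ(q)$ for the
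union of their interiors. The unit of length is chosen so that $R_i(q)$ always
lies within distance $1$ of $z_i(q)$. Disks, squares, rotating polygons and
polyhedra, and mobile or fixed arms all fit this description.

A \emph{configuration} is a tuple $\bq=(q_1,\dots,q_k)\in\prod_iC_i$. It is
\emph{free} if
\[
R_i^\circ(q_i)\cap\Ob=\emptyset
\quad\text{and}\quad
R_i^\circ(q_i)\cap R_j^\circ(q_j)=\emptyset
\qquad\text{for all } i\ne j .
\]
Contact is thus allowed, and the free configurations form a closed
semi-algebraic set. Given free configurations $\bs$ and $\bt$, an
\emph{$(\bs,\bt)$-plan} is a continuous path $\pi=(\pi_1,\dots,\pi_k)$ of
configurations, defined on $[0,1]$, from $\bs$ to $\bt$. It is \emph{feasible}
if all its configurations are free. A feasible plan has \emph{clearance $\eps$}
if every robot stays at distance at least $\eps$ from $\Ob$; the robots may
still touch each other. We want to decide whether a feasible plan exists and, if
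so, to compute one.

Two kinds of environments receive special attention. In a \emph{polygonal
environment}, the robots start inside a polygon $\Pol\subset\R^2$, possibly with
holes, and the obstacles are its $n$ edges. For the second kind, let $\size(o)$
be the side length of the smallest axis-parallel cube enclosing $o$. A set of
bounded obstacles has \emph{density} at most $\lambda$ if every axis-parallel
cube of side $\sigma$ meets at most $\lambda$ obstacles of size at least
$\sigma$. Up to constant factors this is the definition of~\cite{SOBV}.

Running times refer to the real RAM with the operations customary in this area:
roots of polynomials of bounded degree, and the floor and bit operations used
for grids and compressed quadtrees.

\paragraph{Related work.}
Polynomial-time algorithms for a fixed number of robots go back to Schwartz and
Sharir~\cite{SS83}. Roadmap algorithms~\cite{Canny,BPR00} solve the problem in
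$O(n^{d+1})$ time or slightly better, where $d$ is the total number of degrees
of freedom. Sharir and Sifrony~\cite{SS91} handle several systems of two simple
robots in $O(n^2)$ time. If $k$ is part of the input, the problem is
\textsf{PSPACE}-hard even for unit squares~\cite{HSS,SH,Abr}. A single robot
that is not much larger than the smallest obstacle can be routed in
$O(n\log n)$ time in a planar environment of low density~\cite{SOBV}.

The work closest to ours is that of Aronov et al.~\cite{ABSSV}; see
also~\cite{FWY}. They showed that for two robots it suffices to consider
configurations in which one robot is at its source or target or the two robots
touch. This removes one degree of freedom. For three robots they removed two
degrees of freedom, assuming that a solution with positive clearance exists.
The resulting running times are $O(n^d)$ for two robots and $O(n^{d-1})$ for
three, and $O(n\log n)$ in both cases when the density is low. To our knowledge
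the extension to four or more robots has remained open. Earlier, Hopcroft and
Wilfong~\cite{HW} confined the motion of translating polygons to low-dimensional
faces of the contact space. Contacts with the surroundings count in their
setting, so the robots may still be scattered over the environment.

Recent work on optimal plans also has $k$ in the exponent. Following a result
for two squares~\cite{AHSS}, Agarwal, Holmgren, and Steiger~\cite{AHS} compute
near-optimal min-sum plans for $k$ congruent squares or disks in
$f(k,\eps)n^{O(k)}$ time, provided that a plan exists for robots enlarged by the
factor $1+\eps$. Bandyapadhyay et al.~\cite{BLSX} give approximation schemes for
polygonal robots that need no such assumption and run in $f(k,\eps)n^{O(k^2)}$
time. Subdivision planners with a clearance guarantee~\cite{WCY} work in the
full configuration space, where the number of boxes can be exponential in $k$
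with the diameter of the environment in the base.

Fixed-parameter algorithms in $k$ are known for identical robots or tokens on
certain graphs~\cite{EGK,DEGK,BBM} and for translating rectangles without
obstacles~\cite{KP}. We know of none for continuous motion amid general
obstacles, with or without a clearance assumption.

\paragraph{Our results.}
Two robots \emph{touch} if $R_i(q_i)\cap R_j(q_j)\ne\emptyset$. The
\emph{groups} of a configuration are the connected components of this relation
on $[k]$. Robot $i$ is \emph{parked} if $q_i\in\{s_i,t_i\}$. A group is
\emph{anchored} if it contains a parked robot, and \emph{loose} otherwise. A
configuration is \emph{gathered} if it has at most one loose group. All our
algorithms rest on the following theorem.

\begin{theorem}\label{thm:structure}
If a feasible $(\bs,\bt)$-plan exists, then there is a feasible
$(\bs,\bt)$-plan all of whose configurations are gathered.
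\end{theorem}

Our main algorithmic result is that planning with clearance is fixed-parameter
tractable.

\begin{theorem}\label{thm:clear}
Let $\eps\in(0,1)$. There is a deterministic algorithm that either returns a
feasible $(\bs,\bt)$-plan or correctly reports that no $(\bs,\bt)$-plan has
clearance $\eps$. It runs in $f(k,\eps)\,n^{O(1)}$ time, where
$f(k,\eps)=(2/\eps)^{k^{O(1)}}$ and the exponent of $n$ does not depend on $k$
or $\eps$. In a polygonal environment it runs in $f(k,\eps)\,n\log n$ time.
\end{theorem}

If no robot can be near many obstacles at once, clearance is not needed.

\begin{theorem}\label{thm:exact}
One can decide whether a feasible $(\bs,\bt)$-plan exists, and compute one if it
does,
\begin{enumerate}[(i)]
\item in $O(n\log n)+(2\lambda b)^{k^{O(1)}}n$ time, if the obstacles have
density at most $\lambda$ and each has size at least $1/b$, where
$\lambda,b\ge1$;
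\item in $(2\mu)^{k^{O(1)}}n\log n$ time in a polygonal environment in which
every unit square meets at most $\mu$ edges.
\end{enumerate}
\end{theorem}

Part (i) extends the $O(n\log n)$ bound of~\cite{ABSSV} to every fixed $k$.
Part (ii) covers, for example, all rectilinear polygons with integer vertices,
however long their corridors are. In Section~\ref{sec:ext} we also extend the
bounds $O(n^d)$ and $O(n^{d-1})$ of~\cite{ABSSV} to $O(n^{d-k+2})$. We do not
optimize the length or duration of the plan, and we do not claim a
fixed-parameter bound for exact planning in unrestricted environments.

Our starting point is the central idea of~\cite{AHS}. There, a robot that strays
far from a set of landmarks is frozen, together with any robot that comes near
it, and is thawed later. The result is a plan that can be found by searching
near the landmarks only, and a robustness assumption makes the geometry near
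each landmark simple. The difficulty is that freezing one robot obstructs
others, which must be frozen in turn. In~\cite{AHS} this cascade is resolved
with explicit parking places, which are available only far from the obstacle
vertices. That is why $\Theta(n)$ landmarks are used, and why the search takes
$n^{O(k)}$ time.

We keep the scheme but resolve the cascade differently (Section~\ref{sec:far}).
Each robot follows its original path according to a clock of its own, which may
stop or run backward. The clocks are set as a function of the current
configuration, in such a way that robots in contact always read the same time.
Such robots cannot collide, because they did not collide in the original plan.
The rule is circular, since the configuration depends on the clocks, and
Brouwer's theorem resolves the circularity. No parking places are needed, and
the landmarks shrink to the $2k$ sources and targets plus one moving point. The
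algorithm then only has to follow that point through a decomposition of the
$w$-dimensional workspace (Section~\ref{sec:atlas}).

\section{Overview of the Algorithm}\label{sec:algo}

We first introduce the part of the configuration space that is searched and the
decomposition that makes the search possible (Section~\ref{sec:confined}). We
then describe the algorithm (Section~\ref{sec:steps}). Its analysis is in
Section~\ref{sec:analysis}.

\subsection{Confined configurations and atlases}\label{sec:confined}

\paragraph{Terminals and confined configurations.}
Let $B(x,r)=x+[-r,r]^w$. The \emph{terminals} are the points of
$Z=\{z_i(s_i),z_i(t_i)\mid i\in[k]\}$. For $x\in\R^w$, a configuration $\bq$ is
\emph{$x$-confined} if
\[
z_i(q_i)\in B(x,2k)\cup\bigcup_{z\in Z}B(z,2k)\qquad\text{for every } i\in[k].
\]
The reference points of two touching robots are at distance at most $2$. Hence a
gathered configuration is $x$-confined when $x$ is the reference point of a
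robot in its loose group, and it is $x$-confined for every $x$ if it has no
loose group. Set $\rho=2k+1$. In an $x$-confined configuration the robots can
meet only those obstacle points that lie in $B(x,\rho)$ or in $B(z,\rho)$ for a
terminal $z$.

\paragraph{Atlases.}
Let $\Ob^*\supseteq\Ob$ be a union of finitely many closed sets of constant
complexity. An \emph{$(\Ob,\Ob^*)$-atlas of weight $m$} consists of the
following.
\begin{enumerate}[({A}1)]
\item A finite family of closed \emph{cells} of constant complexity that cover
$\R^w$.
\item A graph on the cells such that, for every $x\in\R^w$, the cells containing
$x$ induce a connected subgraph.
\item For every cell $c$, a list of at most $m$ \emph{proxies}. A proxy is a
closed set of constant complexity that is either fixed or of the form $x+Q$,
with $Q$ fixed and $x$ a variable point of $c$. The union $\Ob_c(x)$ of the
proxies must satisfy
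\[
\Ob\cap B(x,\rho)\ \subseteq\ \Ob_c(x)\ \subseteq\ \Ob^*\qquad\text{for all } x\in c .
\]
\end{enumerate}
The \emph{size} of the atlas is the number of cells plus the number of edges.
The atlas is \emph{exact} if $\Ob^*=\Ob$. The next lemma is proved in
Section~\ref{sec:atlas}.

\begin{lemma}\label{lem:atlas}
The following atlases can be computed.
\begin{enumerate}[(i)]
\item For arbitrary obstacles, $\eps\in(0,1)$, and
$\Ob^*=\{y\mid\dist(y,\Ob)\le\eps/2\}$: an atlas of weight $m=O((k/\eps)^w)$ and
size $(mn)^{O(1)}$, in $(mn)^{O(1)}$ time.
\item Under the assumptions of Theorem~\ref{thm:exact}(i): an exact atlas of
weight $m=O(\lambda(kb)^w)$ and size $O(n)$, in $O(n\log n+mn)$ time.
\item For $n$ segments in the plane such that every unit square meets at most
$\mu$ of them and those longer than $1$ have pairwise disjoint relative
interiors: an exact atlas of weight $m=O(\mu k^2)$ and size $O(mn)$, in
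$O(m^2n\log n)$ time.
\end{enumerate}
\end{lemma}

\subsection{Computing a feasible plan}\label{sec:steps}

Given an atlas, the algorithm proceeds as follows.
\begin{enumerate}
\item \textbf{Obstacles near the terminals.} For each $z\in Z$, choose a cell
$c(z)$ containing $z$. Set $\Ob_Z=\bigcup_{z\in Z}\Ob_{c(z)}(z)$.

\item \textbf{Local free spaces.} For each cell $c$, let $S_c$ be the set of
pairs $(\bq,x)$ such that $x\in c$, the configuration $\bq$ is $x$-confined, and
the sets $R_i^\circ(q_i)$ are disjoint from each other and from
$\Ob_c(x)\cup\Ob_Z$. Compute the connected components of $S_c$.

\item \textbf{Connectivity graph.} Build a graph $H$ with one node for each cell
$c$ and each component of $S_c$. If $c$ and $c'$ are adjacent in the atlas, join
a component of $S_c$ to a component of $S_{c'}$ whenever the two intersect.

\item \textbf{Search.} Fix a terminal $x_0$. Look for a path in $H$ from the
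component of $S_{c(x_0)}$ that contains $(\bs,x_0)$ to the one that contains
$(\bt,x_0)$. If one of these components or the path does not exist, report
failure. Otherwise choose a common point of every two consecutive components on
the path, connect successive points inside the components, and return the
projection of the resulting curve to the $\bq$-coordinates.
\end{enumerate}

\begin{lemma}\label{lem:algo}
Given an $(\Ob,\Ob^*)$-atlas of size $N$ and weight $m\ge1$, the algorithm runs
in $N\cdot(2m)^{k^{O(1)}}$ time. Any plan it returns is feasible. It returns a
plan whenever some $(\bs,\bt)$-plan is feasible with respect to the obstacle set
$\Ob^*$.
\end{lemma}

\section{Motion Far from the Terminals}\label{sec:far}

In this section we prove Theorem~\ref{thm:structure}. Fix a feasible
$(\bs,\bt)$-plan $\pi$. For a vector of \emph{clocks}
$\tau=(\tau_1,\dots,\tau_k)\in[0,1]^k$, put
\[
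\pi[\tau]=\bigl(\pi_1(\tau_1),\dots,\pi_k(\tau_k)\bigr).
\]
The cube of clock vectors is the coordination diagram of~\cite{OL}. We have
$\pi[\mathbf 0]=\bs$ and $\pi[\mathbf 1]=\bt$, and no robot collides with an
obstacle in any configuration $\pi[\tau]$.

Write $\clamp(u)=\min\{1,\max\{0,u\}\}$. Suppose that we set
$\tau_i=\clamp(\theta+i)$ and let $\theta$ increase from $-k$ to $0$. Then the
robots traverse their paths one at a time, in the order $k,k-1,\dots,1$, much as
in prioritized planning~\cite{EL}. Every configuration is gathered, but robots
may collide. We repair this by letting a robot inherit the priority of the
robots close to it.

\subsection{Inherited priorities}

Let $\bq$ be a configuration, free or not. Give each pair $\{i,j\}$ the length
$\dist(R_i(q_i),R_j(q_j))$, and let $D_\bq(i,j)$ be the shortest-path distance
between $i$ and $j$ in the resulting complete graph on $[k]$. Then $D_\bq$ is a
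pseudometric that depends continuously on $\bq$. Moreover, $D_\bq(i,j)=0$ if and
only if $i$ and $j$ belong to the same group.

For a parameter $\eta>0$, define the \emph{priority} of robot $i$ by
\begin{equation}\label{eq:priority}
p_i^\eta(\bq)=\max_{a\in[k]}\Bigl(a-\frac{D_\bq(a,i)}{\eta}\Bigr).
\end{equation}
This is a Lipschitz envelope of the kind used in McShane's extension
theorem~\cite{McS}.

\begin{lemma}\label{lem:priority}
Each $p_i^\eta$ is continuous and takes values in $[1,k]$. In every
configuration $\bq$:
\begin{enumerate}[(i)]
\item if robots $i$ and $j$ touch, then $p_i^\eta(\bq)=p_j^\eta(\bq)$;
\item for every $i$ there is a robot $a$ with $p_a^\eta(\bq)=a$ and
$D_\bq(a,i)\le k\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop $\eta$ and $\bq$ from the notation. Continuity is clear. The choice $a=i$
in~\eqref{eq:priority} gives $p_i\ge i\ge1$, and no term exceeds $k$. The
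triangle inequality gives
\begin{equation}\label{eq:lip}
|p_i-p_j|\le D(i,j)/\eta ,
\end{equation}
which proves (i). For (ii), let $a$ attain the maximum in~\eqref{eq:priority}.
Then $D(a,i)/\eta=a-p_i\le k$. By~\eqref{eq:lip},
$p_a\le p_i+D(a,i)/\eta=a$. Since also $p_a\ge a$, equality holds.
\end{proof}

\subsection{Consistent clocks}

A clock vector $\tau$ is \emph{$\eta$-consistent} if there is a real number
$\theta$ such that
\begin{equation}\label{eq:consistent}
\tau_i=\clamp\bigl(\theta+p_i^\eta(\pi[\tau])\bigr)\qquad\text{for all } i\in[k].
\end{equation}
The next lemma shows that consistent clocks produce configurations that are free
and almost gathered.

\begin{lemma}\label{lem:consistent}
If $\tau$ is $\eta$-consistent, then $\pi[\tau]$ is free. Furthermore, there is
an index $\ell\in[k]$ such that for every robot $i$ there is a robot $a(i)$ with
\[
D_{\pi[\tau]}(a(i),i)\le k\eta
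\qquad\text{and}\qquad
\bigl(a(i)=\ell\ \text{ or }\ \tau_{a(i)}\in\{0,1\}\bigr).
\]
\end{lemma}

\begin{proof}
Consider two robots $i\ne j$. If they do not touch in $\pi[\tau]$, they do not
collide. If they touch, they have the same priority by
Lemma~\ref{lem:priority}(i), so $\tau_i=\tau_j$ by~\eqref{eq:consistent}. Their
placements then occur together in the free configuration $\pi(\tau_i)$, so again
they do not collide. Hence $\pi[\tau]$ is free.

Let $a(i)$ be the robot given by Lemma~\ref{lem:priority}(ii). Then
$\tau_{a(i)}=\clamp(\theta+a(i))$. At most one integer $a$ satisfies
$0<\theta+a<1$. Let $\ell$ be this integer if it exists and lies in $[k]$, and
choose $\ell$ arbitrarily otherwise.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\eta_\nu\to0$, let $\tau^\nu$ be $\eta_\nu$-consistent, and suppose that
$\tau^\nu\to\tau^*$. Then $\pi[\tau^*]$ is free and gathered.
\end{lemma}

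\begin{proof}
The free configurations form a closed set, so $\pi[\tau^*]$ is free by
Lemma~\ref{lem:consistent}. Pass to a subsequence on which the index $\ell$ and
the map $i\mapsto a(i)$ of that lemma do not change. By continuity,
$D_{\pi[\tau^*]}(a(i),i)=0$, so $i$ and $a(i)$ are in the same group of
$\pi[\tau^*]$. If $a(i)\ne\ell$, then $\tau^*_{a(i)}\in\{0,1\}$, so $a(i)$ is
parked. Therefore only the group of $\ell$ can be loose.
\end{proof}

\subsection{Connecting the source to the target}

It remains to connect $\bs$ to $\bt$ through such limits. The argument below
adapts the derivation of Browder's continuation theorem~\cite{Bro} from
Brouwer's theorem that was given by Solan and Solan~\cite{Solan}.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $G$ be the set of free gathered configurations. A configuration is gathered
if and only if there is a rooted spanning forest on $[k]$ in which every
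non-root touches its parent and all roots except at most one are parked. There
are finitely many forests, and touching and being parked are closed
semi-algebraic conditions. So $G$ is closed and semi-algebraic. It therefore has
finitely many connected components, each closed and
path-connected~\cite[Chapter~5]{BPR}. Both $\bs$ and $\bt$ lie in $G$.

Let $G_0$ be the component containing $\bs$, and suppose for a contradiction
that $\bt\notin G_0$. The sets
\[
T_0=\{\tau\in[0,1]^k\mid\pi[\tau]\in G_0\},\qquad
T_1=\{\tau\in[0,1]^k\mid\pi[\tau]\in G\setminus G_0\}
\]
are compact and disjoint, with $\mathbf 0\in T_0$ and $\mathbf 1\in T_1$. Choose
a continuous function $\theta\colon[0,1]^k\to[-k,0]$ that equals $0$ on a
neighborhood of $T_0$ and equals $-k$ on a neighborhood of $T_1$. For $\eta>0$,
define a continuous map $F^\eta\colon[0,1]^k\to[0,1]^k$ by
\[
F^\eta_i(\tau)=\clamp\bigl(\theta(\tau)+p_i^\eta(\pi[\tau])\bigr).
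\]
All priorities lie in $[1,k]$. Hence $F^\eta(\tau)=\mathbf 1$ when
$\theta(\tau)=0$, and $F^\eta(\tau)=\mathbf 0$ when $\theta(\tau)=-k$.

By Brouwer's theorem, $F^\eta$ has a fixed point, and every fixed point is
$\eta$-consistent. By compactness there are $\eta_\nu\to0$ and fixed points
$\tau^\nu$ of $F^{\eta_\nu}$ that converge to some $\tau^*$.
Lemma~\ref{lem:limit} gives $\tau^*\in T_0\cup T_1$.

If $\tau^*\in T_0$, then for large $\nu$ we have $\theta(\tau^\nu)=0$ and thus
$\tau^\nu=F^{\eta_\nu}(\tau^\nu)=\mathbf 1$. It follows that
$\tau^*=\mathbf 1\in T_1$, which is impossible. If $\tau^*\in T_1$, then in the
same way $\tau^\nu=\mathbf 0$ for large $\nu$, so $\tau^*=\mathbf 0\in T_0$,
which is also impossible. Hence $\bt\in G_0$, and any path from $\bs$ to $\bt$
in $G_0$ is the required plan.
\end{proof}

Fixed points occur only in this proof. The algorithm never computes one.

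\section{Atlases with Few Obstacles per Cell}\label{sec:atlas}

In this section we prove the three parts of Lemma~\ref{lem:atlas}. We then show
that clearance reduces an arbitrary polygonal environment to the setting of
part (iii).

\subsection{Arbitrary obstacles with clearance}

As in~\cite{AHS}, the slack allows us to replace the obstacles near a landmark
by an approximation on a grid. Here the landmark $x$ moves, so we let the grid
move with it.

\begin{proof}[Proof of Lemma~\ref{lem:atlas}(i)]
Let $\delta=\eps/(2w)$, $Q=[0,\delta]^w$, and
$V=\delta\mathbb Z^w\cap B(0,\rho+2)$. Put $m=|V|=O((k/\eps)^w)$. For every $x$,
the \emph{pixels} $x+v+Q$ with $v\in V$ cover $B(x,\rho+1)$. Each pixel has
diameter at most $\eps/2$.

For each $v\in V$ and each obstacle $o$, the set
$\{x\mid(x+v+Q)\cap o\ne\emptyset\}$ has constant complexity by quantifier
elimination. Compute a cylindrical algebraic decomposition of $\R^w$ adapted to
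these $mn$ sets. Since $w$ is fixed, it has $(mn)^{O(1)}$ cells, each of
constant complexity, and it is computed in $(mn)^{O(1)}$
time~\cite[Chapters~5 and~11]{BPR}. The cells of the atlas are the closures of
these cells, and its graph is complete.

Let $c^\circ$ be a cell of the decomposition and let $c$ be its closure. The set
\[
V_c=\{v\in V\mid (x+v+Q)\cap\Ob\neq\emptyset\}
\]
is the same for all $x\in c^\circ$. The proxies of $c$ are the pixels $x+v+Q$
with $v\in V_c$.

To verify (A3), let $x\in c$ and take points $x_\nu\in c^\circ$ converging to
$x$. If $v\in V_c$, then every $x_\nu+v+Q$ meets the closed set $\Ob$. So
$x+v+Q$ meets $\Ob$ as well and is contained in $\Ob^*$. Conversely, let
$y\in\Ob\cap B(x,\rho)$. For large $\nu$, the point $y$ lies in a pixel
$x_\nu+v_\nu+Q$, and necessarily $v_\nu\in V_c$. Some $v$ occurs infinitely
often among the $v_\nu$, and for this $v$ we have $y\in x+v+Q$.
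\end{proof}

\subsection{Low-density environments}

The next construction is a variant of the standard linear-size decompositions
of low-density scenes~\cite{SOBV,dB}. We include it because we need its
adjacency graph.

\begin{proof}[Proof of Lemma~\ref{lem:atlas}(ii)]
For an obstacle $o$, let $o^+=o+B(0,2\rho)$. With $\beta=1+4\rho b$ we have
$\size(o^+)\le\beta\size(o)$. Translate the scene so that all the sets $o^+$ lie
in the positive orthant. Dyadic cubes are taken to be half-open, so any two of
them are nested or disjoint. For each $o$, \emph{mark} the at most $2^w$ dyadic
cubes that meet $o^+$ and whose side lies in $[\size(o^+),2\size(o^+))$.

Close the family of marked cubes under taking the smallest dyadic cube
containing two members, and add $\R^w$ as a root. Ordered by inclusion, these
sets form a compressed quadtree with $O(n)$ nodes, each with at most $2^w$
children. It can be built in $O(n\log n)$ time, after which the smallest node
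containing a given dyadic cube can be found in $O(\log n)$
time~\cite[Chapter~2]{HP}. For a node $Q$, let $Q^-$ be $Q$ minus its children.
The sets $Q^-$ partition $\R^w$ and have constant complexity. Their closures are
the cells of the atlas.

\emph{Proxies.} The proxies of $Q$ are the obstacles $o$ such that $o^+$ meets
$Q$ and some cube marked for $o$ contains $Q$. Suppose that $o$ meets
$B(x,\rho)$ for some $x$ in the closure of $Q^-$. Then $o^+$ meets $Q^-$, and
hence so does a cube marked for $o$. That cube is a node but not a proper
descendant of $Q$, so it contains $Q$. Thus $o$ is a proxy of $Q$, which proves
(A3).

The root has no proxies. If $Q$ has side $\sigma$ and $o$ is a proxy of $Q$,
then $\size(o^+)>\sigma/2$, so
\[
\size(o)\ge\sigma':=\max\{\sigma/(2\beta),\,1/b\}.
\]
Moreover, $o$ meets the cube concentric with $Q$ of side
$\sigma+4\rho\le3\beta\sigma'$. This cube is covered by $\lceil3\beta\rceil^w$
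cubes of side $\sigma'$. Hence $Q$ has at most
$m=\lambda\lceil3\beta\rceil^w=O(\lambda(kb)^w)$ proxies. Every proxy of $Q$ is
a proxy of its parent or an obstacle for which $Q$ is marked. So all the lists
can be computed from the root down in $O(mn)$ time.

\emph{Graph.} For each node $Q$ other than the root, consider the $3^w$ dyadic
cubes $Q'$ of the same side whose closures meet the closure of $Q$. Join $Q$ to
the smallest node containing each $Q'$. This gives $O(n)$ edges in $O(n\log n)$
time. Suppose that the cells of two distinct nodes $Q$ and $\widehat Q$
intersect, where $\widehat Q$ is at least as large as $Q$. Then $\widehat Q^-$
meets one of the cubes $Q'$. It follows that $\widehat Q$ contains $Q'$ and that
no child of $\widehat Q$ does. So $Q$ and $\widehat Q$ are joined, which proves
(A2).
\end{proof}

\subsection{Polygonal environments}

\begin{proof}[Proof of Lemma~\ref{lem:atlas}(iii)]
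For a segment $e$, let $e^+=e+B(0,2\rho)$, a convex polygon with at most six
sides. A square of side $O(\rho)$ meets $O(\mu\rho^2)$ segments. In particular,
every point lies in at most $m=O(\mu k^2)$ of the polygons $e^+$.

Suppose that $e^+$ meets $g^+$. If $e$ and $g$ have disjoint relative interiors,
then their distance is attained at an endpoint of one of them. Otherwise they
intersect and one of them has length at most $1$. In both cases, one of the two
segments has an endpoint within distance $O(\rho)$ of the other. Charging the
pair to this endpoint shows that $O(mn)$ pairs of polygons intersect.

The arrangement of the polygons thus has complexity $O(mn)$. A plane sweep
computes its vertical decomposition, together with the polygons that contain
each trapezoid, in $O(m^2n\log n)$ time. The cells of the atlas are the closed,
possibly unbounded, trapezoids. Two cells are adjacent if they share a boundary
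segment of positive length. This graph is planar, so it has $O(mn)$ edges.
Consecutive cells around any point are adjacent, which gives (A2).

The proxies of a cell $c$ are the at most $m$ segments $e$ with $c\subseteq e^+$.
If $x\in c$ and $e$ meets $B(x,\rho)$, then $x$ is an interior point of $e^+$.
Hence $e^+$ meets the interior of $c$ and therefore contains $c$. This proves
(A3).
\end{proof}

An arbitrary polygon may have many edges in one unit square. With clearance, we
can replace its boundary by a sparse set of segments.

\begin{lemma}\label{lem:simplify}
Let $\Pol$ be a polygonal environment with $n$ edges, and let $\eps\in(0,1)$.
Suppose that in $\bs$ all robots are at distance at least $\eps$ from
$\partial\Pol$. In $O(n\log n)$ time one can compute a set $\Sigma$ of $O(n)$
segments that satisfies the assumptions of Lemma~\ref{lem:atlas}(iii) with
$\mu=O(\eps^{-2})$ and has the following properties.
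\begin{enumerate}[(i)]
\item Every $(\bs,\bt)$-plan with clearance $\eps$ in $\Pol$ is feasible amid
$\Sigma$.
\item Every $(\bs,\bt)$-plan that is feasible amid $\Sigma$ is feasible in
$\Pol$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta=\eps/3$ and $\Gamma=\{x\in\Pol\mid\dist(x,\partial\Pol)=\delta\}$.
From the Voronoi diagram of the edges and vertices of $\Pol$~\cite{Yap} we
obtain, in $O(n\log n)$ time, a decomposition of $\Gamma$ into $O(n)$ pieces
with disjoint relative interiors. Each piece is a point, a circular arc of
radius $\delta$, or a segment. Each segment is a perpendicular translate, by
distance $\delta$, of part of an edge of $\Pol$.

Call the segments of length greater than $\delta$ \emph{long}. Every other piece
has diameter at most $2\delta$, so it meets $O(1)$ closed squares of the grid of
side $\delta$. Mark these squares. Let $\Sigma$ consist of the long segments and
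the sides of the marked squares, each side taken once. Then $|\Sigma|=O(n)$, and
all members of $\Sigma$ longer than $1$ are pieces of $\Gamma$.

A unit square $U$ meets $O(\delta^{-2})$ sides of grid squares. If a long
segment meets $U$, take a subsegment of length $\delta$ that meets $U$ and sweep
it perpendicularly onto the corresponding edge of $\Pol$. This produces a square
of side $\delta$ that lies within distance $2\delta$ of $U$. We claim that the
squares obtained from different long segments have disjoint interiors.

An interior point $u$ of such a square lies strictly between a point $x$ in the
relative interior of the long segment and the foot $y\in\partial\Pol$ of $x$.
The open disk of radius $\delta$ around $x$ misses $\partial\Pol$, so $y$ is the
unique nearest point of $\partial\Pol$ to $u$. Thus $u$ determines $y$. It then
determines $x$, as the point at distance $\delta$ from $y$ on the ray from $y$
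through $u$. The claim follows, and by comparing areas $U$ meets
$O(\delta^{-2})$ long segments.

All points of the long segments and of the marked squares are within distance
$(1+\sqrt2)\delta<\eps$ of $\partial\Pol$. This proves (i). For (ii), follow an
interior point of a link during the motion. It starts outside all marked
squares, at distance more than $\delta$ from $\partial\Pol$. It never lies on a
segment of $\Sigma$, so it never enters a marked square and never reaches
$\Gamma$. Hence it stays inside $\Pol$, at distance more than $\delta$ from the
boundary.
\end{proof}

\section{Extensions}\label{sec:ext}

\paragraph{Arbitrary obstacles without clearance.}
Let $d_i=\dim C_i\ge1$ and $d=\sum_id_i$. Following~\cite{ABSSV}, we assume that
a contact costs a degree of freedom:
\begin{itemize}
\item[$(\ast)$] For $i\ne j$ and every placement of $j$, the placements at which
$i$ touches $j$ without colliding with it form a set of dimension at most
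$d_i-1$.
\end{itemize}
This holds automatically for \emph{free-flying} robots, that is, when
$C_i=\R^w\times C_i'$ and the first factor translates the whole robot. Indeed,
fix the coordinate in $C_i'$. The translations that cause a collision with $j$
form an open semi-algebraic set. Every link is the closure of its interior, so
the translations that cause contact without collision lie on the boundary of
this set, which has dimension at most $w-1$.

\begin{theorem}\label{thm:dof}
Let $k$ be fixed and assume $(\ast)$. Amid $n$ arbitrary obstacles, one can
decide whether a feasible $(\bs,\bt)$-plan exists, and compute one if it does,
in $O(n^{d-k+2})$ time.
\end{theorem}

\begin{proof}
Let $Y$ be the set of gathered configurations in which no two robots collide,
with the obstacles ignored. Write $Y$ as a finite union over rooted forests and
choices of parked roots, as in the proof of Theorem~\ref{thm:structure}. For one
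such choice, place the robots in order from the roots to the leaves. A parked
root has at most two placements, and a non-root $i$ has at most $d_i-1$ degrees
of freedom by $(\ast)$. At most one robot keeps all of its degrees of freedom.
Hence $\dim Y\le d':=d-k+1$.

Since $k$ is fixed, $Y$ has constant complexity. Its Zariski closure has the
same dimension and bounded degree, and can be computed in constant
time~\cite{RV}. The free gathered configurations form a subset of this variety
defined by $O(n)$ polynomials of bounded degree. Basu, Pollack, and
Roy~\cite{BPR00} show that, for such a subset of a variety of dimension $d'$ and
bounded degree in a space of fixed dimension, one can decide whether two points
are connected, and connect them, in $O(n^{d'+1})$ time. By
Theorem~\ref{thm:structure}, this solves the original problem.
\end{proof}

\paragraph{Unlabeled robots.}
If identical robots may exchange their targets, we run the algorithm once for
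each of the at most $k!$ assignments. The bounds of Theorems~\ref{thm:clear},
\ref{thm:exact}, and~\ref{thm:dof} absorb this factor.

\section{Analysis of the Algorithm}\label{sec:analysis}

It remains to prove Lemma~\ref{lem:algo} and to derive Theorems~\ref{thm:clear}
and~\ref{thm:exact}. We use the following standard bounds.

\begin{fact}[{\cite[Chapters~13, 15, and~16]{BPR}}]\label{fact:bpr}
Let $S\subseteq\R^r$ be given by a quantifier-free formula of size $M$ whose
polynomials have degree at most $\Delta\ge2$. With $(M\Delta)^{r^{O(1)}}$
arithmetic operations one can decide whether $S$ is empty, find a point of $S$
if it is not, and compute quantifier-free formulas for the connected components
of $S$. Two points of one component can be joined by a semi-algebraic path in
$S$ within the same bound, times a polynomial in the degrees of their algebraic
representations.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:algo}]
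\emph{Running time.} The set $S_c$ is a Boolean combination of $O(k^2m)$
conditions. Each involves at most two robots, the point $x$, and one proxy or
terminal, so each has constant complexity after quantifier elimination. Hence
$S_c$ is given by a formula of size $O(k^2m)$ and bounded degree in $O(k)$
variables. By Fact~\ref{fact:bpr}, its components are computed in
$(2m)^{k^{O(1)}}$ time. The same expression bounds their number and the sizes
and degrees of their formulas. A second application of Fact~\ref{fact:bpr}
tests two components for intersection, and finds a common point, within a bound
of the same form. So $H$ is built and searched, and the output is constructed,
in $N\cdot(2m)^{k^{O(1)}}$ time.

\emph{The output is feasible.} It suffices to show that $\bq$ is free whenever
$(\bq,x)\in S_c$. The robots do not collide with each other, by the definition
of $S_c$. Suppose that $y\in R_i^\circ(q_i)\cap\Ob$. Since $\bq$ is
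$x$-confined, $y$ lies in $B(x,\rho)$ or in $B(z,\rho)$ for some $z\in Z$. By
(A3), $y\in\Ob_c(x)\cup\Ob_Z$, contrary to the definition of $S_c$.

\emph{A plan is found.} Suppose that some plan is feasible with respect to
$\Ob^*$. Apply Theorem~\ref{thm:structure} with $\Ob^*$ as the obstacle set, and
let $K$ be the image of the resulting plan. It is a compact connected set of
gathered configurations that are free with respect to $\Ob^*$, and it contains
$\bs$ and $\bt$. Choose a closed cube $W$ containing all reference points that
occur in $K$, and put
\[
K^+=\{(\bq,x)\in K\times W\mid\bq\text{ is $x$-confined}\}.
\]
This set is compact and contains $(\bs,x_0)$ and $(\bt,x_0)$. Its fiber over
$\bq\in K$ is the intersection of $W$ with the cubes $B(z_i(q_i),2k)$, taken
over those robots $i$ whose reference points lie in none of the cubes $B(z,2k)$,
$z\in Z$. The fiber is therefore convex, and it is nonempty because $\bq$ is
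gathered. A compact set that maps continuously onto a connected set with
connected fibers is connected. So $K^+$ is connected.

Let $(\bq,x)\in K^+$. All proxies lie in $\Ob^*$, so $(\bq,x)\in S_c$ if and only
if $x\in c$. Thus $(\bq,x)$ lies in exactly one node of $H$ for each cell that
contains $x$, and in no other node. By (A1) and (A2), these nodes exist and
belong to a single connected component of $H$.

This assigns a component of $H$ to every point of $K^+$. Each $S_c$ is closed,
and so are its finitely many components. Hence the points assigned to any one
component of $H$ form a closed subset of $K^+$. Since $K^+$ is connected, all of
its points are assigned to the same component. In particular, the search in
Step~4 succeeds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Lemma~\ref{lem:algo} to the exact atlas of Lemma~\ref{lem:atlas}(ii) or
(iii), respectively. Since $\Ob^*=\Ob$, the algorithm returns a plan if and only
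if a feasible plan exists. Substituting the sizes and weights of the atlases
gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clear}]
A plan with clearance $\eps$ is feasible with respect to the set $\Ob^*$ of
Lemma~\ref{lem:atlas}(i). So Lemma~\ref{lem:algo}, applied to that atlas,
returns a feasible plan whenever a plan with clearance $\eps$ exists. The time
is $(mn)^{O(1)}(2m)^{k^{O(1)}}$ with $m=O((k/\eps)^w)$, which is
$(2/\eps)^{k^{O(1)}}n^{O(1)}$.

In a polygonal environment, first test in $O(kn)$ time whether all robots are at
distance at least $\eps$ from $\partial\Pol$ in both $\bs$ and $\bt$. If not, no
plan has clearance $\eps$. Otherwise compute the set $\Sigma$ of
Lemma~\ref{lem:simplify}, and solve the problem exactly amid $\Sigma$ using
Lemmas~\ref{lem:atlas}(iii) and~\ref{lem:algo}. By Lemma~\ref{lem:simplify}, a
returned plan is feasible in $\Pol$, and failure implies that no plan has
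clearance $\eps$. Since $\mu=O(\eps^{-2})$, the time is
$(2/\eps)^{k^{O(1)}}n\log n$.
\end{proof}

\end{document}
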